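\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\BI}{\mathbb I}
\newcommand{\BM}{\mathbb M}
\newcommand{\BW}{\mathbb W}
\newcommand{\Mb}{\mathfrak M^b}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Exponential heat equations with measure data]{A short proof of solvability for heat equations with exponential nonlinearity and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cauchy--Dirichlet problem for $u_t-\Delta u\pm g(u)=\mu$, $u(\cdot,0)=\omega$, where $\mu,\omega$ are bounded measures and $g$ grows like $e^{a|u|^q}$. P.-T.~Nguyen proved that it is solvable when certain fractional maximal potentials of the data are small. We give a short proof of his two theorems. The exponential of the heat potential is bounded pointwise by a function which is integrable by Fubini's theorem. For the absorption problem, existence and uniqueness then both follow from one contraction estimate in $L^1$.
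\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^N$ ($N\geq2$) is a bounded domain of class $C^2$, $Q_T=\Omega\times(0,T)$ with $T>0$, and $d=\diam(\Omega)+T$. We write $\Mb(E)$ for the bounded Radon measures on $E$ and $\Mb_+(E)$ for the nonnegative ones. Fix $a>0$, $q\geq1$ and an integer $\ell\geq1$, and put
\begin{equation}\label{g}
g_\ell(s)=\sum_{j=\ell}^\infty\frac{(a|s|^q)^j}{j!},\qquad s\in\R .
\end{equation}
Our subject is the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
u_t-\Delta u+f(u)&=\mu&&\text{in }Q_T,\\
u&=0&&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=\omega&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
with $\omega\in\Mb(\Omega)$ and $\mu\in\Mb(Q_T)$, in the absorption case $f(u)=\sign(u)g_\ell(u)$ and in the source case $f(u)=-g_\ell(u)$.

The stationary problem with exponential absorption was studied by V\'azquez \cite{Va} in the plane and by Bartolucci, Leoni, Orsina and Ponce \cite{BLOP} in higher dimensions. For the $p$-Laplacian, conditions on fractional maximal potentials were given by Bidaut-V\'eron, Q.-H.~Nguyen and V\'eron \cite{BNV} in the absorption case and by Q.-H.~Nguyen and V\'eron \cite{NV} in the source case. They rest on an extension of the good-$\lambda$ inequality of Honz\'ik and Jaye \cite{HJ}. Ma and Wang \cite{MW} recently followed the same route for the subcritical problem on Carnot groups.

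The parabolic results, Theorems \ref{absorption} and \ref{source} below, are due to P.-T.~Nguyen \cite{Ng}, and his is the only proof we know. It establishes a parabolic good-$\lambda$ inequality by a Whitney decomposition, and deduces exponential integrability of Wolff potentials. The absorption problem is then treated by mollification of the data, compactness, Vitali's theorem, an energy estimate and a second passage to the limit, with Kato's inequality for uniqueness. The proof given here needs none of these steps. Its only input from the theory of parabolic equations is the representation of the solution of the linear heat equation by its kernel.

\medskip
\noindent\textbf{Notation and terminology.} The symbols $\wedge$ and $\vee$ stand for minimum and maximum. For $z=(x,t)$ let $Q_s(z)=B_s(x)\times(t-s^2/2,t+s^2/2)$, where $B_s(x)$ is the open ball. Thus $|Q_s(z)|=|B_1|s^{N+2}$. Measures are extended by zero, and integrable functions are identified with measures, so that $\|\cdot\|$ denotes both the total variation and the $L^1$ norm. As in \cite{Ng}, set
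\[
h_{1,\alpha}(s)=\bigl(\ln(s^{-1}\vee2)\bigr)^{1/\alpha},\qquad
h_{2,\beta}(s)=\bigl(\ln(2ds^{-1}\vee2)\bigr)^{-\beta},
\]
and define the fractional maximal potentials and the truncated Wolff potential of nonnegative measures by
\begin{gather*}
\BM^1_{\alpha,\infty}[\omega](x)=\sup_{s>0}\frac{\omega(B_s(x))}{s^Nh_{1,\alpha}(s)},\qquad
\BM^2_{\beta,\infty}[\mu](z)=\sup_{s>0}\frac{\mu(Q_s(z))}{s^Nh_{2,\beta}(s)},\\
\BW_R[\mu](z)=\int_0^R\frac{\mu(Q_s(z))}{s^N}\frac{ds}{s},\qquad 0<R\leq\infty .
\end{gather*}
The maximal potentials are lower semicontinuous. Hence their essential suprema $\|\cdot\|_\infty$, taken over $\R^N$ and $\R^{N+1}$, bound them at every point. We collect the data of \eqref{P} in the single measure $\nu=\omega\otimes\delta_0+\mu$ on $\Omega\times[0,T)$, and refer to the problem as $P(f,\nu)$.

\begin{definition}\label{def}
For $f\in C(\R)$, a solution of $P(f,\nu)$ is a function $u\in L^1(Q_T)$ such that $f(u)\in L^1(Q_T)$ and
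\[
\int_{Q_T}\bigl(-u(\zeta_t+\Delta\zeta)+f(u)\zeta\bigr)\,dx\,dt=\int\zeta\,d\nu
\]
whenever $\zeta\in C^{2,1}(\overline{Q}_T)$ is zero on $\partial\Omega\times[0,T]$ and on $\Omega\times\{T\}$.
\end{definition}

The main result is \cite[Theorem 1.2]{Ng}.

\begin{theorem}\label{absorption}
Let $\alpha\geq q$ and $\beta\in[\frac{q-1}{q},1)$. There is $M_1=M_1(N,a)>0$ for which the following holds with $M_2=(1-\beta)M_1$. Suppose that $\omega\in\Mb(\Omega)$ and $\mu\in\Mb(Q_T)$ satisfy
\[
\|\BM^1_{\alpha,\infty}[\omega^\pm]\|_\infty\leq M_1,\qquad
\|\BM^2_{\beta,\infty}[\mu^\pm]\|_\infty\leq M_2 .
\]
Then, for all $f_1\in L^1(\Omega)$ and $f_2\in L^1(Q_T)$, the problem
\begin{equation}\label{Pabs}
\left\{\begin{aligned}
u_t-\Delta u+\sign(u)g_\ell(u)&=\mu+f_2&&\text{in }Q_T,\\
u&=0&&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=\omega+f_1&&\text{in }\Omega
\end{aligned}\right.
\end{equation}
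has exactly one solution $u$, and $e^{a|u|^q}\in L^1(Q_T)$.
\end{theorem}

The same estimates give the companion result \cite[Theorem 1.3]{Ng} for
\begin{equation}\label{Psource}
\left\{\begin{aligned}
u_t-\Delta u&=g_\ell(u)+\mu&&\text{in }Q_T,\\
u&=0&&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=\omega&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
To state it, let $G^\Omega$ be the Dirichlet heat kernel of $\Omega$, so that
\begin{equation}\label{gauss}
0\leq G^\Omega(x,t,y)\leq G(x-y,t):=(4\pi t)^{-N/2}e^{-|x-y|^2/(4t)},\qquad t>0,
\end{equation}
and put $\BG[\omega](x,t)=\int_\Omega G^\Omega(x,t,y)\,d\omega(y)$.

\begin{theorem}\label{source}
Let $\ell q>1$, $\alpha\geq q$, $\beta\in[\frac{q-1}{q},1)$ and $b_0\in(0,1]$. There are $c=c(N)$ and $M_1=M_1(N,a,q,\ell,d,b_0)>0$ for which the following holds with $M_2=(1-\beta)M_1$. If $\omega\in\Mb_+(\Omega)$ and $\mu\in\Mb_+(Q_T)$ satisfy
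\[
\|\BM^1_{\alpha,\infty}[\omega]\|_\infty\leq M_1,\qquad
\|\BM^2_{\beta,\infty}[\mu]\|_\infty\leq M_2,
\]
then \eqref{Psource} has a solution $u$ with
\begin{equation}\label{ubound}
0\leq u\leq\BG[\omega]+c\BW_{2d}[\mu]+cb_0 .
\end{equation}
Moreover,
\begin{equation}\label{gint}
g_\ell\bigl(2\BG[\omega]+2c\BW_{2d}[\mu]+2cb_0\bigr)\in L^1(Q_T).
\end{equation}
\end{theorem}

The statement in \cite{Ng} asserts this for some $b_0$, and is recovered by taking $b_0=1$.

The devices we combine have the following origins. Splitting a potential at a radius which depends on the point is Hedberg's method \cite{He}. Exponential integrability of Riesz potentials under a Morrey condition goes back to Adams \cite{Ad}. Logarithmic Morrey conditions were treated by Mizuta, Nakai, Ohno and Shimomura \cite{MNOS1,MNOS2}. From their work we borrow the idea of controlling the small scales by an auxiliary potential instead of a maximal function, and Section \ref{s:wolff} is a parabolic form of it. Lipschitz approximation of a monotone nonlinearity, with a fixed point argument and a stability estimate in $L^1$, comes from Brezis and Strauss \cite{BS}. For truncated nonlinearities in parabolic problems with measures, see \cite{AJV}. Adding a linear term to both sides is familiar from monotone iteration \cite{Sa}; here it also replaces Kato's inequality. The scaling and the iteration used for \eqref{Psource} are those of \cite{NV,Ng}.

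Section \ref{s:wolff} contains the pointwise bound for Wolff potentials. In Section \ref{s:linear} it is turned into an exponential bound for the linear equation. The two theorems are proved in Section \ref{s:appl}.

\section{Estimates on Wolff potentials}\label{s:wolff}

For $\mu\in\Mb_+(Q_T)$ we compare $\BW_{2d}[\mu]$ with the more singular potential
\[
\BI[\mu](z)=\int_0^{2d}\frac{\mu(Q_s(z))}{s^{N+1}}\frac{ds}{s}.
\]
By Fubini's theorem $\int_{\R^{N+1}}\mu(Q_s(z))\,dz=|B_1|s^{N+2}\|\mu\|$, and so
\begin{equation}\label{IL1}
\int_{\R^{N+1}}\BI[\mu]\,dz=2d\,|B_1|\,\|\mu\| .
\end{equation}

\begin{proposition}\label{split}
Let $\beta\in[0,1)$ and $\|\BM^2_{\beta,\infty}[\mu]\|_\infty\leq M$. If $z\in\R^{N+1}$ and $\lambda\geq1\vee\BI[\mu](z)$, then
\[
\BW_{2d}[\mu](z)\leq2d+\frac{M}{1-\beta}(\ln\lambda)^{1-\beta}.
\]
\end{proposition}

\begin{proof}
Split the integral at $r=2d/\lambda$. Since $h_{2,\beta}(s)\leq(\ln(2d/s))^{-\beta}$ for $s<2d$,
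\[
\BW_{2d}[\mu](z)\leq r\,\BI[\mu](z)+M\int_r^{2d}\Bigl(\ln\frac{2d}{s}\Bigr)^{-\beta}\frac{ds}{s}.
\]
The first term is at most $2d$, and the integral equals $(\ln\lambda)^{1-\beta}/(1-\beta)$.
\end{proof}

The next lemma is needed only for the source problem.

\begin{lemma}\label{WI}
If $\mu(Q_s(z))\leq s^N$ for all $z$ and $s$, then $\BW_{2d}[\BI[\mu]]\leq2^{N+2}|B_1|\,d$.
\end{lemma}

\begin{proof}
The set $Q_r(z)\cap Q_s(\xi)$ has volume at most $|B_1|(r\wedge s)^{N+2}$, and is empty unless $\xi\in Q_{2(r\vee s)}(z)$. Therefore
\[
\int_{Q_r(z)}\mu(Q_s(z'))\,dz'=\int|Q_r(z)\cap Q_s(\xi)|\,d\mu(\xi)\leq2^N|B_1|(rs)^N(r\wedge s)^2 .
\]
Multiply by $s^{-N-2}$ and use $\int_0^\infty(r\wedge s)^2s^{-2}\,ds=2r$ to get $\int_{Q_r(z)}\BI[\mu]\leq2^{N+1}|B_1|r^{N+1}$. Now divide by $r^{N+1}$ and integrate over $0<r<2d$.
\end{proof}

\section{Estimates for the linear equation}\label{s:linear}

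We use the following classical fact (see \cite{MV1,MV2,QS}): \emph{for every $\nu\in\Mb(\Omega\times[0,T))$, the linear problem $P(0,\nu)$ has exactly one solution, namely}
\[
\BH[\nu](x,t)=\int_{\Omega\times[0,t)}G^\Omega(x,t-\tau,y)\,d\nu(y,\tau).
\]
In particular $\BH[\omega\otimes\delta_0]=\BG[\omega]$. Also, a function $u$ with $f(u)\in L^1(Q_T)$ solves $P(f,\nu)$ if and only if $u=\BH[\nu-f(u)]$.

Let $L>0$. Replacing $\zeta$ by $e^{Lt}\zeta$ in Definition \ref{def}, we see that the problem with $f(u)=Lu$ has the unique solution $\BH_L[\nu]:=e^{-Lt}\,\BH[e^{Lt}\nu]$. The operator $\BH_L$ has the nonnegative kernel $e^{-L(t-\tau)}G^\Omega(x,t-\tau,y)$. Since $\int_{\R^N}G(x,t)\,dx=1$, \eqref{gauss} gives
\begin{equation}\label{damped}
L\,\|\BH_L[\nu]\|\leq(1-e^{-LT})\|\nu\| .
\end{equation}

The two bounds below are variants of \cite[Theorems 3.1 and 3.2]{Ng}. Both come from one inequality for the kernel.

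\begin{lemma}\label{kernel}
There is $c=c(N)\geq1$ such that, for $\omega\in\Mb_+(\Omega)$, $\mu\in\Mb_+(Q_T)$, $\alpha>0$ and $(x,t)\in Q_T$,
\begin{align}
\BG[\omega](x,t)&\leq c\,\|\BM^1_{\alpha,\infty}[\omega]\|_\infty\,h_{1,\alpha}(\sqrt t),\label{Gbound}\\
\BH[\mu](x,t)&\leq c\,\BW_{2d}[\mu](x,t)+c\,d^{-N}\|\mu\|.\label{Hbound}
\end{align}
\end{lemma}

\begin{proof}
For $y\in\R^N$ and $t>0$ put $\rho=|y|\vee\sqrt{2t}$, so that $s>\rho$ exactly when $(y,t)\in Q_s(0)$. The quantity $t^{-1/2}\rho^{N+1}G(y,t)$ is a bounded function of $|y|/\sqrt t$. Hence, for some $c=c(N)\geq1$,
\[
G(y,t)\leq c\sqrt t\int_\rho^\infty\frac{ds}{s^{N+2}}\leq c\int_\rho^\infty\frac{ds}{s^{N+1}} .
\]
By the first inequality and Fubini's theorem,
\[
\BG[\omega](x,t)\leq c\sqrt t\int_{\sqrt t}^\infty\frac{\omega(B_s(x))}{s^N}\frac{ds}{s^2}.
\]
This gives \eqref{Gbound} because $h_{1,\alpha}$ is nonincreasing. The second inequality gives $\BH[\mu]\leq c\BW_\infty[\mu]$, and the radii $s>2d$ contribute at most $d^{-N}\|\mu\|$ to $\BW_\infty[\mu]$.
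\end{proof}

From now on $c$ is this constant, and
\[
m=\frac1{8c(1+a)},\qquad C_k=\exp\bigl(a(8cd+2k)^q\bigr)\quad(k\geq0).
\]

\begin{theorem}\label{linear}
Let $\alpha\geq q$ and $\beta\in[\frac{q-1}{q},1)$. Let $\omega\in\Mb_+(\Omega)$ and $\mu\in\Mb_+(Q_T)$ satisfy
\[
\|\BM^1_{\alpha,\infty}[\omega]\|_\infty\leq m,\qquad
\|\BM^2_{\beta,\infty}[\mu]\|_\infty\leq(1-\beta)m .
\]
Define on $Q_T$
\[
U=\BG[\omega]+c\BW_{2d}[\mu],\qquad F=e+t^{-1/2}+\BI[\mu].
\]
Then $F\in L^1(Q_T)$ and, for every $k\geq0$,
\begin{equation}\label{exp}
\exp\bigl(a(2U+k)^q\bigr)\leq C_kF .
\end{equation}
Moreover, there are $c_1,c_2>0$ depending only on $N$ and $d$ such that
\begin{equation}\label{c1c2}
\BH[\omega\otimes\delta_0+\mu]\leq U+c_1,\qquad \BH[F]\leq c_2 .
\end{equation}
\end{theorem}

\begin{proof}
The function $F$ is integrable by \eqref{IL1}. At a point where it is finite, apply \eqref{Gbound} and Proposition \ref{split} with $\lambda=F$. Since $\ln F\geq1$ and both $1/\alpha$ and $1-\beta$ are at most $1/q$,
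\[
U\leq cm(\ln F)^{1/\alpha}+2cd+cm(\ln F)^{1-\beta}\leq2cd+2cm(\ln F)^{1/q}.
\]
Thus $2U+k\leq(8cd+2k)\vee\bigl(8cm(\ln F)^{1/q}\bigr)$. As $a(8cm)^q\leq1$, this proves \eqref{exp}.

Next, $\mu(Q_s(z))\leq m(\ln2)^{-\beta}s^N\leq s^N$ for all $z$ and $s$. Since $Q_T\subset Q_{d+1}(z)$ for $z\in Q_T$, we get $\|\mu\|\leq(d+1)^N$. The first bound in \eqref{c1c2} now follows from \eqref{Hbound}. By \eqref{gauss}, and by \eqref{Hbound} for the restriction of $\BI[\mu]$ to $Q_T$,
\[
\BH[F]\leq\int_0^d(e+\tau^{-1/2})\,d\tau+c\,\BW_{2d}[\BI[\mu]]+c\,d^{-N}\|\BI[\mu]\| .
\]
Lemma \ref{WI} and \eqref{IL1} give the second bound.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{The absorption problem}
We begin with Lipschitz nonlinearities, for which all bounded measures are admissible.

\begin{lemma}\label{lip}
Let $f$ be nondecreasing and Lipschitz, with $f(0)=0$, and let $\nu,\nu'\in\Mb(\Omega\times[0,T))$. Then $P(f,\nu)$ has a unique solution $u$, and $|u|\leq\BH[|\nu|]$. If $u'$ solves $P(f,\nu')$, then
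\begin{equation}\label{stab}
\|f(u)-f(u')\|\leq\|\nu-\nu'\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $L>0$ be a Lipschitz constant of $f$ and put $\varphi(s)=Ls-f(s)$. Both $f$ and $\varphi$ are nondecreasing, so
\begin{equation}\label{identity}
|\varphi(s)-\varphi(s')|=L|s-s'|-|f(s)-f(s')| .
\end{equation}
The solutions of $P(f,\nu)$ are exactly the fixed points in $L^1(Q_T)$ of the map $u\mapsto\BH_L[\nu+\varphi(u)]$. By \eqref{damped} and \eqref{identity}, this map is a contraction with constant $1-e^{-LT}$, so it has a unique fixed point.

The function $V=\BH[|\nu|]$ satisfies $V=\BH_L[|\nu|+LV]$, and $|\varphi(s)|\leq L|s|$. Hence the map preserves the nonempty closed set $\{u:|u|\leq V\}$, which must contain the fixed point. Finally, \eqref{damped} and \eqref{identity} give
\begin{align*}
L\|u-u'\|&\leq\|\nu-\nu'\|+\|\varphi(u)-\varphi(u')\|\\
&=\|\nu-\nu'\|+L\|u-u'\|-\|f(u)-f(u')\|,
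\end{align*}
which is \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorption}]
Take $M_1=m/2$, so that Theorem \ref{linear} applies to $|\omega|$ and $|\mu|$. Let $U$ be the corresponding function. Problem \eqref{Pabs} is $P(\gamma,\nu)$ with
\[
\gamma(s)=\sign(s)g_\ell(s),\qquad \nu=(\omega+f_1)\otimes\delta_0+\mu+f_2 .
\]

\emph{Step 1: Truncation.} Put $T_n(s)=(-n)\vee(s\wedge n)$ and $\gamma_n=T_n\circ\gamma$. Since $\gamma$ is a locally Lipschitz increasing bijection of $\R$ with $\gamma(0)=0$, Lemma \ref{lip} applies to $\gamma_n$. For $\sigma\in\Mb(\Omega\times[0,T))$ define $A_n(\sigma)=\gamma_n(w)$, where $w$ solves $P(\gamma_n,\sigma)$. By \eqref{stab},
\begin{equation}\label{An}
\|A_n(\sigma)-A_n(\sigma')\|\leq\|\sigma-\sigma'\| .
\end{equation}
Suppose that $v$ solves $P(f,\sigma)$ for some $f\in C(\R)$. Then it also solves $P(\gamma_n,\sigma')$ with $\sigma'=\sigma+\gamma_n(v)-f(v)$, so $A_n(\sigma')=\gamma_n(v)$. By \eqref{An} and the triangle inequality,
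\begin{equation}\label{error}
\|A_n(\sigma)-f(v)\|\leq2\|\gamma_n(v)-f(v)\| .
\end{equation}

\emph{Step 2: Uniqueness.} If $v$ solves $P(\gamma,\nu)$, then $g_\ell(v)\in L^1(Q_T)$, and \eqref{error} gives
\[
\|A_n(\nu)-\gamma(v)\|\leq2\|(g_\ell(v)-n)^+\|\to0 .
\]
So $\gamma(v)$ is determined by $\nu$, and hence so is $v=\BH[\nu-\gamma(v)]$.

\emph{Step 3: Existence.} Let $\nu_k$ be obtained from $\nu$ by replacing $f_1,f_2$ with $T_k(f_1),T_k(f_2)$. Then $\|\nu-\nu_k\|\to0$. By \eqref{gauss} and \eqref{c1c2},
\[
V_k:=\BH[|\nu_k|]\leq U+c_1+k(1+T),
\]
so $g_\ell(V_k)\in L^1(Q_T)$ by \eqref{exp}. For $j\geq n$, the solution $v$ of $P(\gamma_j,\nu_k)$ satisfies $|v|\leq V_k$, and therefore $|\gamma_n(v)-\gamma_j(v)|\leq(g_\ell(V_k)-n)^+$. Using \eqref{error} with $f=\gamma_j$ and $\sigma=\nu_k$, and \eqref{An} twice, we obtain
\[
\|A_n(\nu)-A_j(\nu)\|\leq2\|\nu-\nu_k\|+2\|(g_\ell(V_k)-n)^+\| .
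\]
Choosing first $k$ and then $n$ large shows that $(A_n(\nu))$ is a Cauchy sequence in $L^1(Q_T)$. Call its limit $A$.

The solutions $u_n=\BH[\nu-A_n(\nu)]$ of $P(\gamma_n,\nu)$ converge in $L^1(Q_T)$ to $u:=\BH[\nu-A]$, because $\|\BH[\sigma]\|\leq T\|\sigma\|$ by \eqref{gauss}. Along a subsequence, $u_n\to u$ and $\gamma_n(u_n)\to A$ almost everywhere. Since $\gamma_n\to\gamma$ locally uniformly, $A=\gamma(u)$. Thus $u$ solves \eqref{Pabs}. Finally $e^{a|u|^q}\in L^1(Q_T)$, since $e^{a|s|^q}-2g_\ell(s)$ is bounded above on $\R$.
\end{proof}

\subsection{The source problem}
Here Theorem \ref{linear}, applied to a multiple of the data, provides a supersolution.

\begin{proof}[Proof of Theorem \ref{source}]
Put $k=c_1+1$. As $\ell q>1$, there is $\varepsilon\in(0,1]$, depending only on $N,a,q,\ell,d,b_0$, such that
\[
\varepsilon k\leq b_0,\qquad \varepsilon^{\ell q-1}C_kc_2\leq1 .
\]
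Take $M_1=\varepsilon m$. Let $U,F$ be the functions which Theorem \ref{linear} associates with $\omega/\varepsilon$ and $\mu/\varepsilon$, so that $\varepsilon U=\BG[\omega]+c\BW_{2d}[\mu]$. Set $\nu=\omega\otimes\delta_0+\mu$ and $w=\varepsilon(U+k)$. By \eqref{g} and \eqref{exp},
\[
g_\ell(w)\leq\varepsilon^{\ell q}g_\ell(U+k)\leq\varepsilon^{\ell q}C_kF\leq\varepsilon F/c_2 .
\]
Hence $g_\ell(w)\in L^1(Q_T)$ and, by \eqref{c1c2},
\[
\BH[\nu+g_\ell(w)]\leq\varepsilon(U+c_1)+\varepsilon=w .
\]
Define $u_0=0$ and $u_{n+1}=\BH[\nu+g_\ell(u_n)]$. By induction $0\leq u_n\leq u_{n+1}\leq w$. By monotone convergence, $u=\lim u_n$ satisfies $u=\BH[\nu+g_\ell(u)]$, and $g_\ell(u)\leq g_\ell(w)$ is integrable. So $u$ solves \eqref{Psource}. Since $u\leq w\leq\varepsilon U+b_0$ and $c\geq1$, \eqref{ubound} holds. The function in \eqref{gint} is at most $\exp(a(2U+2c)^q)$, which is integrable by \eqref{exp}.
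\end{proof}

\end{document}
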